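\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\title[Free Boundary Problem]{A free boundary problem\\ on four-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-phase free boundary problem on a four-dimensional right circular cone of slope $c$. We show that, up to rotation, the symmetric solution is the only $1$-homogeneous solution that can be stable. We also show that it is a minimizer whenever it is stable. Consequently, the free boundary of a minimizer can pass through the vertex if and only if $c\le c_0$, where $c_0\approx 0.771$ is the root of an explicit equation. This extends Allen's classification from dimension three to dimension four, and gives in that dimension a sharp analogue of Morgan's theorem on area-minimizing surfaces in cones.
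\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{e:onephase}
\Delta_c u=0\ \text{ in }\{u>0\},\qquad |\nabla_c u|=1\ \text{ on }\partial\{u>0\}\setminus\{0\}
\end{equation}
on the $n$-dimensional cone
\begin{equation}\label{e:cone}
\C=\{(x,c|x|):x\in\R^n\}\subset\R^{n+1},\qquad c\ge0 .
\end{equation}
Here $\nabla_c$ and $\Delta_c$ are the gradient and Laplacian of the induced metric. Solutions arise as nonnegative minimizers of the Alt--Caffarelli functional \cite{ac81}
\begin{equation}\label{e:J}
J(v)=\int|\nabla_c v|^2+\chi_{\{v>0\}} .
\end{equation}
In the coordinates $x$, the coefficients of $J$ are discontinuous at the origin when $c>0$. We ask for which $c$ the free boundary of a minimizer can contain the vertex, and what the minimizer then looks like there.

\subsection{Singular cones in Euclidean space}
When $c=0$, stable homogeneous solutions are flat for $n=3$ by Caffarelli, Jerison and Kenig \cite{cjk04}, and for $n=4$ by Jerison and Savin \cite{js15}. De Silva and Jerison \cite{dj09} found a nonflat homogeneous minimizer for $n=7$. The recent preprint \cite{oai26} excludes such minimizers for $n=5,6$ by means of a large exact computation.

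\subsection{Minimal surfaces and free boundaries on cones}
Put $\delta=(1+c^2)^{-1/2}$. For $c>0$, Morgan \cite{m02} proved that a $d$-dimensional plane through the vertex of $\C$ minimizes area exactly when $d\ge3$ and $\delta^2\ge4(d-1)/d^2$. This is also the range in which it is stable.

For the free boundary problem with $n=2$ and $c>0$, Allen and Chang-Lara \cite{acl15} showed that the vertex is always avoided. For $n=3$, Allen \cite{a17} proved that a stable $1$-homogeneous solution exists exactly when $c$ is at most a certain threshold, and that it is then a rotation of a symmetric solution $\Phi_c$. He also proved that $\Phi_c$ is a minimizer for small $c$, and expected this to hold up to the threshold. A computer-assisted proof for $c\le0.43$ was given in \cite{abgz21}.

As pointed out in \cite{a17}, the obstacle in higher dimensions is to show that every stable homogeneous solution is symmetric. For $n=3$ the zero set is a union of convex cones, the Gauss--Bonnet formula shows that there is only one, and moving planes apply. For $n\ge4$ one knows only that the zero set is mean convex, and this argument breaks down.

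\subsection{Main Results}
We settle both the classification and the question of minimality for $n=4$. Let
\[
k=\sqrt{1+3\delta^2},\qquad \ell=\sqrt{1-\delta^2},\qquad \phi_0=\pi/k .
\]
If $r=|x|$ and $\phi$ is the angle between $x$ and a fixed axis, the symmetric solution is
\begin{equation}\label{e:Phi}
\Phi_c=rF(\phi)\chi_{\{\phi<\phi_0\}},\qquad F(\phi)=\frac{\sin\phi_0}{k}\,\frac{\sin k\phi}{\sin\phi}.
\end{equation}
Let $c_0\approx0.771$ be the unique value of $c$ for which
\begin{equation}\label{e:c0}
\ell\cot(\ell\phi_0)+\cot\phi_0=0 .
\end{equation}
Homogeneous solutions are understood to be nonzero and to have a smooth free boundary away from the vertex (see Section \ref{s:prelim}).

\begin{theorem}\label{t:main1}
Let $\C$ be four-dimensional. If $c\le c_0$, then $\Phi_c$ is stable, and up to rotation it is the only stable $1$-homogeneous solution of \eqref{e:onephase}. If $c>c_0$, there is no stable $1$-homogeneous solution.
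\end{theorem}

Our second result says that there is no gap between stability and minimality, even at the endpoint.

\begin{theorem}\label{t:main2}
Let $\C$ be four-dimensional. Then $\Phi_c$ minimizes \eqref{e:J} with respect to compactly supported perturbations if and only if $c\le c_0$.
\end{theorem}

\begin{corollary}\label{c:vertex}
Let $\C$ be four-dimensional. There is a minimizer $u$ of \eqref{e:J} in a neighborhood of the vertex with $0\in\partial\{u>0\}$ if and only if $c\le c_0$. Every blow-up of such a minimizer at the vertex is a rotation of $\Phi_c$.
\end{corollary}

Some restriction on the dimension is necessary in Theorem \ref{t:main1}, by the following easy consequence of \cite{ftw26}.

\begin{proposition}\label{p:seven}
If $n\ge7$ and $c>0$ is small, then $\C$ carries two stable $1$-homogeneous solutions that are not rotations of each other.
\end{proposition}

We do not settle the remaining dimensions $n=5,6$.

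To prove Theorem \ref{t:main1} we subtract from the spherical Hessian of a solution the Hessian of the radial solution with the same value and gradient at that point. Such comparisons were used on surfaces in \cite{gm20,em19}. We test stability with the power $1/3$ of the norm of this difference, which is the exponent of \cite{js15}. As in \cite{oai26}, the energy of the test function is bounded by the divergence of a separate vector field. Our tensor does not satisfy the Codazzi equations, and the Euclidean estimate of \cite{js15} is borderline. The main point is to find a vector field for which the loss is only quadratic in the Codazzi defect, with a small enough constant.

For Theorem \ref{t:main2}, competitors below $\Phi_c$ are handled by an integrated form of the subsolutions of \cite{dj09}. For competitors above $\Phi_c$ we estimate the energy along rays and then along meridians. In the zero set of $\Phi_c$ the estimate is in the spirit of Lawlor's calibrations \cite{l91}. It loses a cubic term, which we recover in the positivity set from a nonlinear Hardy inequality. Neither proof is computer-assisted.

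\subsection{Outline and Notation}
Section \ref{s:prelim} recalls stability and blow-ups, and Section \ref{s:symmetric} studies $\Phi_c$. Theorem \ref{t:main1} and Proposition \ref{p:seven} are proved in Section \ref{s:stable}. Theorem \ref{t:main2} and Corollary \ref{c:vertex} are proved in Section \ref{s:min}. The appendices contain a tensor inequality and two inequalities in one variable. We use the following conventions.
\begin{itemize}
\item $n=4$ unless stated otherwise, and $\kappa:=-\cot\phi_0\ge0$.
\item $\nabla$, $\Delta$ and $\dv$ refer to the unit sphere, whose metric is denoted by $I$.
\item $B_{ij,k}=\nabla_kB_{ij}$ in an orthonormal frame, and $B^\circ$ is the trace-free part of $B$.
\item Expressions involving $\ell$ are defined at $\ell=0$ by continuity.
\item Decimals in the proofs are exact rational numbers.
\end{itemize}

\section{Preliminaries}\label{s:prelim}
The metric of $\C$ is $\delta^{-2}dr^2+r^2I$. A \emph{$1$-homogeneous solution} is a function $u=rf$, $f\geq 0$, with the following properties. The set $\Sigma=\{f>0\}\subset S^{n-1}$ is nonempty and lies locally on one side of its smooth boundary, $f\in C^\infty(\overline\Sigma)$, and
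\begin{equation}\label{e:link}
\Delta f=-(n-1)\delta^2f\ \text{ in }\Sigma,\qquad f=0,\ \ |\nabla f|=1\ \text{ on }\partial\Sigma .
\end{equation}
On $\partial\Sigma$ the inner normal is $N=\nabla f$. We define the principal curvatures by $\nabla_{e_i}N=\kappa_ie_i$, so that $H=\sum\kappa_i=-\nabla^2f(N,N)$.

As in \cite{cjk04,a17}, $u$ is \emph{stable} if the second variation
\[
\int_{\{u>0\}}|\nabla_c\zeta|^2-\int_{\partial\{u>0\}}\frac Hr\,\zeta^2
\]
is nonnegative for all smooth $\zeta$ with compact support in $\C\setminus\{0\}$. By the sharp Hardy inequality in $r$, this is equivalent to
\begin{equation}\label{e:stab}
\int_{\partial\Sigma}H\psi^2\le\int_\Sigma|\nabla\psi|^2+\frac{(n-2)^2}4\delta^2\psi^2\qquad\text{for all }\psi\in C^\infty(\overline\Sigma).
\end{equation}
The next statement is standard and is needed only for Corollary \ref{c:vertex}.

\begin{proposition}\label{p:blowup}
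Let $u$ be a minimizer near the vertex with $0\in\partial\{u>0\}$. Every sequence $r_j\to0$ has a subsequence along which $u(r_jx)/r_j$ converges locally uniformly to a $1$-homogeneous solution. The limit is a minimizer, and hence is stable.
\end{proposition}

For $n=3$ this is \cite[Propositions 2.1--2.4 and Lemma 3.1]{a17}. The growth estimates from \cite{pt16}, the Weiss formula and the second variation formula hold in every dimension. The dimension enters only in the smoothness of the free boundary away from the vertex, where for $n=4$ one uses \cite{js15} in place of \cite{cjk04}.

A simple test function already restricts $c$.

\begin{lemma}\label{l:crude}
If there is a stable $1$-homogeneous solution, then $\delta^2\ge3/5$.
\end{lemma}

\begin{proof}
Let $\psi=(|\nabla f|^2+\delta^2f^2)^{1/2}>0$ and $A=\nabla^2f+\delta^2fI$. Then $\psi\nabla\psi=A\nabla f$, so $|\nabla\psi|\le|A|$. Bochner's formula gives $\frac12\Delta\psi^2=|A|^2+2\ell^2|\nabla f|^2$. On $\partial\Sigma$ we have $\psi=1$ and $\partial_N\psi=-H$. Hence \eqref{e:stab} and $\int|\nabla f|^2=3\delta^2\int f^2$ give
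\[
\int_\Sigma|A|^2+2\ell^2|\nabla f|^2=\int_{\partial\Sigma}H\le\int_\Sigma|A|^2+\tfrac43\delta^2|\nabla f|^2 .
\]
Thus $2(1-\delta^2)\le\frac43\delta^2$.
\end{proof}

\section{The Symmetric Solution}\label{s:symmetric}
Let
\[
G(\phi)=\frac{\sin\phi_0}{\sin\ell\phi_0}\,\frac{\sin\ell\phi}{\sin\phi},\qquad h=G'(\phi_0)=\ell\cot(\ell\phi_0)+\kappa .
\]
On the cap $\{\phi\le\phi_0\}\subset S^3$ we have $\Delta F=-3\delta^2F$, $\Delta G=\delta^2G$ and $G>0$. Also $F(\phi_0)=0$, $F'(\phi_0)=-1$ and $G(\phi_0)=1$. So $\Phi_c$ is a solution, with $H=2\kappa$. We will often use the expansion
\begin{equation}\label{e:cot}
t\cot t\phi=\frac1\phi-\sum_{j\ge1}\frac{2t^2\phi}{j^2\pi^2-t^2\phi^2}.
\end{equation}

\begin{lemma}\label{l:threshold}
Equation \eqref{e:c0} has a unique root $c_0$. The conditions $c\le c_0$, $h\ge2\kappa$, and stability of $\Phi_c$ are equivalent. They imply $\delta>19/24$.
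\end{lemma}

\begin{proof}
On the cap,
\[
\int_\Sigma|\nabla\psi|^2+\delta^2\psi^2=\int_\Sigma G^2|\nabla(\psi/G)|^2+h\int_{\partial\Sigma}\psi^2 .
\]
So stability means $h-2\kappa\ge0$, and $h-2\kappa$ is the left side of \eqref{e:c0}. It is strictly increasing in $\delta$, because $\ell$ and $\phi_0$ are decreasing. It equals $2/\pi$ at $\delta=1$. It is negative at $\delta=19/24$, where
\begin{equation}\label{e:values}
0.2879<\kappa<0.288,\qquad 0.2875<\ell\cot(\ell\phi_0)<0.2876 .
\end{equation}
The lemma follows.
\end{proof}

The following two functions describe the gradient and the Hessian of $F$:
\[
y=-\frac{F'}F=\cot\phi-k\cot k\phi,\qquad \e=\frac{F''}{F'}-\cot\phi=\frac{3\delta^2}y-3\cot\phi .
\]

\begin{lemma}\label{l:ode}
Let $3/5\le\delta^2<1$. Then $y$ increases from $0$ to $\infty$ on $[0,\phi_0)$, and $F^2y'>0$ on $[0,\phi_0]$. On $(0,\phi_0)$,
\[
0<\e\le3\kappa,\qquad \gamma:=1-\frac{\e'/\e}{y'/y}\in[0,1].
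\]
\end{lemma}

\begin{proof}
The claims about $y$ follow from \eqref{e:cot} and $F^2y'=(F')^2-FF''$. The equation for $F$ gives
\[
y'=3\delta^2+y^2-2y\cot\phi,\qquad \e'=3\ell^2-\e^2-4\e\cot\phi .
\]
Both functions are odd and analytic near $0$, with $y'(0)=\delta^2$ and $\e'(0)=3\ell^2/5$. Since $\e''+(2\e+4\cot\phi)\e'=4\e\csc^2\phi$, the derivative $\e'$ has no first zero. Thus $\e$ increases to $\e(\phi_0)=3\kappa$, and $\gamma\le1$.

The function $T=\tan(\phi/2)$ satisfies $T'-T^2+2T\cot\phi=\frac32(1-T^2)<3\delta^2$, and $T<y$ for small $\phi>0$. Hence $T<y$ on $(0,\phi_0)$, and
\[
L:=y'/y=\e+y+\cot\phi>T+\cot\phi=\csc\phi .
\]
The difference $\sigma=\e'/\e-L$ tends to $0$ as $\phi\to0$ and satisfies
\[
\sigma'+(2\e+4\cot\phi+2L+\sigma)\sigma=2(\csc^2\phi-L^2)<0 .
\]
The coefficient in parentheses on the left is positive near $0$. So $\sigma$ is negative near $0$, and it cannot return to zero. This gives $\gamma\ge0$.
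\end{proof}

\section{Stable Solutions}\label{s:stable}
Until the proof of Theorem \ref{t:main1}, we assume $3/5\le\delta^2<1$ and let $f$ solve \eqref{e:link} on a connected set $\Sigma\subset S^3$.

By Lemma \ref{l:ode}, at each point of $\overline\Sigma$ there are unique $a>0$ and $\alpha\in[0,\phi_0]$ with
\[
f=aF(\alpha),\qquad|\nabla f|=-aF'(\alpha).
\]
The map $(a,\alpha^2)\mapsto(aF,a^2(F')^2)$ has nonzero Jacobian, also at $\alpha=0$ and $\alpha=\phi_0$. Therefore $a$ and $q=-\e(\alpha)/(aF'(\alpha))$ are smooth functions of $(f,|\nabla f|^2)$. From now on $\e$ and $\gamma$ are evaluated at $\alpha$. Define the smooth trace-free tensor
\[
B=\nabla^2f-M(f,\nabla f),\qquad M(f,p)=-\delta^2fI-q\,(p\otimes p)^\circ .
\]
By the definition of $\e$, the tensor $B$ vanishes identically for the \emph{radial solutions}, that is, the positive multiples of rotations of $F$. At each point of $\overline\Sigma$, some radial solution has the same value and gradient as $f$.

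We measure the failure of the Codazzi equations by
\[
E_{ijk}=B_{ij,k}-B_{ik,j},\qquad \D=|E|^2+2|\dv B|^2 .
\]

\begin{lemma}\label{l:defect}
Let $\xi$ be a unit vector with $\nabla f=|\nabla f|\xi$. Then
\[
\D\le9\kappa^2\Big(2|B|^2-\tfrac83|B\xi|^2\Big),\qquad
\dv B\cdot\nabla f=\tfrac{1-2\gamma}3\,q\,B(\nabla f,\nabla f).
\]
\end{lemma}

\begin{proof}
Differentiate $B=\nabla^2f-M$, use the Ricci identity, and substitute $\nabla^2f=M+B$. The terms of $E$ that do not contain $B$ depend only on $(f,\nabla f)$. Their sum vanishes for radial solutions, and hence always. Thus
\[
E_{ijk}=-\sum_l\big(\partial_{p_l}M_{ij}\,B_{lk}-\partial_{p_l}M_{ik}\,B_{lj}\big).
\]
Since $q=\e/|p|$ and $y(\alpha)=|p|/f$, we have $|p|\,\partial q/\partial|p|=-\gamma q$. With $m=B\xi$ and $\zeta=(2\gamma-1)/3$ we obtain
\begin{align*}
E_{ijk}&=\e\Big[B_{ik}\xi_j-B_{ij}\xi_k-\gamma\xi_i(\xi_jm_k-\xi_km_j)-\tfrac{2-\gamma}3(I_{ij}m_k-I_{ik}m_j)\Big],\\
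(\dv B)_k&=-\sum_iE_{iik}=-\e\big[\zeta m_k-\gamma m^\perp_k\big],\qquad m^\perp=m-(m\cdot\xi)\xi .
\end{align*}
This gives the second claim. Squaring,
\begin{align*}
|E|^2&=\e^2\big[2|B|^2+(\zeta^2-3)|m|^2-\tfrac23\gamma(2-\gamma)|m^\perp|^2\big],\\
|\dv B|^2&=\e^2\big[\zeta^2|m|^2+\tfrac13\gamma(2-\gamma)|m^\perp|^2\big].
\end{align*}
So $\D=\e^2[2|B|^2-3(1-\zeta^2)|m|^2]$. By Lemma \ref{l:ode}, $|\zeta|\le1/3$ and $\e\le3\kappa$.
\end{proof}

The sign in the next lemma comes from a gradient comparison of the type introduced by Kr\"oger \cite{k92}.

\begin{lemma}\label{l:bdry}
On $\partial\Sigma$, the principal directions $e_1,e_2$ and $e_3=N$ diagonalize $B$. The eigenvalues satisfy
\[
\lambda_i=\kappa_i-\kappa\quad(i=1,2),\qquad\lambda_3=2\kappa-H\le0,
\]
and $B_{i3,i}=-\kappa_i(\lambda_i-\lambda_3)$ for $i=1,2$.
\end{lemma}

\begin{proof}
On $\partial\Sigma$ we have $a=1$ and $B=\nabla^2f+3\kappa N\otimes N-\kappa I$. Since $|\nabla f|=1$ there, $B(e,N)=0$ for tangent vectors $e$. This gives the eigenvalues. Differentiating $B(e,N)=0$ tangentially gives the formula for $B_{i3,i}$.

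It remains to prove $\lambda_3\le0$. As a function of $(f,p)$, $a$ satisfies $\partial_pa=\mu p$, where $\mu=1/(aF^2y')$ is smooth and positive. Since $a$ is constant for radial solutions, $\nabla a=\mu B\nabla f$. By Lemma \ref{l:defect},
\[
\Delta a=\mu|B|^2+\Big(\nabla\log\mu-\tfrac{2+2\gamma}3\,q\nabla f\Big)\cdot\nabla a .
\]
The maximum principle gives $a\le1$. Hence $\mu\lambda_3=\partial_Na\le0$.
\end{proof}

Let $\rho=|B|/\sqrt6$, so that the eigenvalues of $B/\rho$ lie in $[-2,2]$. On $\{\rho>0\}$ define a smooth function and a smooth vector field by
\begin{equation}\label{e:X}
z=\rho^{1/3},\qquad X_k=\frac1{54}\sum_i\big[\,4\rho^{-4/3}B-\rho^{-7/3}B^2,\ \nabla_iB\,\big]_{ik},
\end{equation}
where the bracket is the commutator of matrices.

\begin{lemma}\label{l:X}
Where $\rho>0$,
\[
\dv X\ge|\nabla z|^2+(\delta^2+0.03\,\ell^2)z^2\ \text{ in }\Sigma,\qquad -X\cdot N\le Hz^2\ \text{ on }\partial\Sigma .
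\]
\end{lemma}

\begin{proof}
Let $x$ be an eigenvalue of $B/\rho$ of least modulus. Then $\det(B/\rho)=x^3-3x\le2$. Lemmas \ref{l:tensor} and \ref{l:defect} give
\[
\frac{\dv X-|\nabla z|^2}{z^2}\ge1-4\kappa^2+\frac89\kappa^2x^2+\frac{2+3x-x^3}6 .
\]
The function $\kappa=\tan\big(\pi(4-3\ell^2)^{-1/2}-\pi/2\big)$ is convex in $\ell^2$, vanishes at $0$, and is less than $0.32$ at $\ell^2=2/5$. So $\kappa\le0.8\,\ell^2$ and $\kappa^2\le0.256\,\ell^2$. If $|x|\ge1/2$, the third term on the right is at least $\frac29\kappa^2$. Otherwise the fourth is at least $\frac5{48}\ge\frac29\kappa^2$. The right side is therefore at least $1-\frac{34}9\kappa^2\ge1-0.97\,\ell^2$, which proves the first inequality.

On the boundary let $x_i=\lambda_i/\rho$ and $t=-x_3\in[0,2]$. Then $x_1+x_2=t$ and $x_1x_2=t^2-3$. By Lemma \ref{l:bdry}, $H=2\kappa+\rho t$ and
\[
-X\cdot N=z^2\sum_{i=1}^2d_i(\kappa+\rho x_i),\qquad d_i=\tfrac1{54}(4+x_{3-i})(x_i+t)^2 .
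\]
The second inequality follows from
\begin{align*}
d_1+d_2&\le\tfrac19(6+3t^2)\le2,\\
d_1x_1+d_2x_2&=t+\tfrac1{18}(t-1)^2(t^2-2t-6)\le t .\qedhere
\end{align*}
\end{proof}

To cut off near the zeros of $B$ we use a regularized Bochner identity, as in \cite{oai26}.

\begin{lemma}\label{l:integrable}
$\int_{\{\rho>0\}}\rho^{-3/2}|\nabla B|^2<\infty$.
\end{lemma}

\begin{proof}
Let $Y_k=\sum_i[B,\nabla_iB]_{ik}$, and write $\mathcal O$ for terms bounded by $C(\rho|\nabla B|+\rho^2)$. By Lemma \ref{l:defect}, $\nabla B$ differs by $O(\rho)$ from a totally symmetric trace-free tensor. Hence $Y=6\rho\nabla\rho+O(\rho^2)$, and \eqref{e:div} gives $\dv Y=|\nabla B|^2+\mathcal O$. The refined Kato inequality for such tensors \cite{ssy75} gives $6|\nabla\rho|^2\le\frac35|\nabla B|^2+\mathcal O$. So with $\rho_\tau=(\rho^2+\tau^2)^{1/2}$,
\[
\dv(\rho_\tau^{-3/2}Y)\ge\rho_\tau^{-3/2}\big(\tfrac1{10}|\nabla B|^2+\mathcal O\big)\ge\tfrac1{20}\rho_\tau^{-3/2}|\nabla B|^2-C,
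\]
where $C$ is independent of $\tau$. By Lemma \ref{l:bdry}, $|Y\cdot N|\le C\rho^2$ on $\partial\Sigma$. Integrate and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
By Lemma \ref{l:threshold}, it suffices to show that a stable solution $rf$ is a rotation of $\Phi_c$. For $c=0$ this is \cite[Theorem 1.1]{js15}. Otherwise $3/5\le\delta^2<1$ by Lemma \ref{l:crude}. Let $\Sigma$ be a component of $\{f>0\}$.

Choose a smooth function $\eta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\eta_\tau=\eta(\rho/\tau)$ and $\psi=\eta_\tau z$. By \eqref{e:stab} and Lemma \ref{l:X},
\begin{align*}
0&\le\int_\Sigma|\nabla\psi|^2+\delta^2\psi^2-\dv(\eta_\tau^2X)\\
&\le-0.03\,\ell^2\int_\Sigma\psi^2+C\int_{\{\tau<\rho<2\tau\}}\rho^{-4/3}|\nabla B|^2 .
\end{align*}
The last integral tends to zero with $\tau$ by Lemma \ref{l:integrable}. Hence $B\equiv0$.

Along geodesics, $\nabla^2f=M(f,\nabla f)$ is now a smooth system of ordinary differential equations for $(f,\nabla f)$. Starting from a maximum point of $f$, uniqueness shows that $f$ agrees with a radial solution centered there until it vanishes. So $\Sigma$ is a cap of radius $\phi_0$, and the boundary condition gives $f=F$ on $\Sigma$. As $\phi_0>\pi/2$, there is only one component.
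\end{proof}

\begin{proof}[Proof of Proposition \ref{p:seven}]
Consider the two solutions of
\[
f''+(n-2)\cot\phi\,f'+(n-1)\delta^2f=0
\]
that have a positive critical value at $\phi=0$ and at $\phi=\pi/2$, respectively. Cut each off at its first zeros and normalize it so that $|f'|=1$ there.

For $\delta=1$ we obtain the half-space solution and the $O(n-1)\times O(1)$-invariant solution. Both satisfy \eqref{e:stab} with a constant strictly smaller than $(n-2)^2/4$. This is trivial for the first, and for the second it is the strict stability proved for $n\ge7$ in \cite[Theorem 1.1]{ftw26}. The zeros are simple and depend smoothly on $\delta$, so the best constant in \eqref{e:stab} is continuous in $\delta$. Thus both solutions remain stable for $\delta$ near $1$. The positivity set on the sphere is a cap for one and a band for the other.
\end{proof}

\section{A minimizer for $c\le c_0$}\label{s:min}
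In this section $0\le c\le c_0$. We write $\Gamma=\{\Phi_c>0\}$ and $w=\sin^2\phi/\sin^2\phi_0$. A \emph{competitor} is a nonnegative $v\in H^1_{\rm loc}(\C)$ such that $v-\Phi_c$ has compact support. Energies are computed on a bounded set containing that support.

\begin{lemma}\label{l:below}
If $v\le\Phi_c$ is a competitor, then $J(v)\ge J(\Phi_c)$.
\end{lemma}

\begin{proof}
Let $\eta=\Phi_c-v$, which vanishes outside $\Gamma$. The functions $\Phi_c$ and $\Psi=G/r$ are positive and harmonic in $\Gamma$. Hence
\[
J(v)-J(\Phi_c)=\int_\Gamma|\nabla_c\eta|^2-\chi_{\{v=0\}}=\int_\Gamma|\nabla_c\eta-\eta\nabla_c\log\Psi|^2-\chi_{\{v=0\}} .
\]
Almost everywhere on $\{v=0\}$ we have $\eta=\Phi_c$ and $\nabla_c\eta=\nabla_c\Phi_c$. It is therefore enough to show that
\[
\Xi:=4\delta^2F^2+(F'-FG'/G)^2\ge1\quad\text{on }(0,\phi_0).
\]
Since $\Xi(\phi_0)=1$, we need only prove $\Xi'\le0$. Put
\[
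g=\ell\cot\ell\phi-\cot\phi,\qquad e=\ell\cot\ell\phi+\cot\phi,\qquad U=\ell\cot\ell\phi-k\cot k\phi .
\]
Then $g=G'/G$ and $FU=Fg-F'$. The equations for $F$ and $G$ give $(FU)'=4\delta^2F-eFU$, and so
\[
\Xi'=2F^2(4\delta^2g-eU^2).
\]
Each summand in \eqref{e:cot} is increasing and convex in $t^2$, and $k^2-\ell^2=4(1-\ell^2)$. Therefore
\[
U\ge4g\ge0,\qquad U\ge\frac{8\delta^2\phi}{\pi^2-k^2\phi^2}.
\]
Stability gives $e(\phi_0)\ge0$. Also $-e'=\csc^2\phi+\ell^2\csc^2\ell\phi\ge\frac12(1+3\phi^{-2})$. Integrating, and writing $s=\phi/\phi_0$, we find
\[
eU\ge\frac{4\delta^2}{\pi^2}\,\frac{3+s\phi_0^2}{1+s}\ge\frac{10\delta^2}{\pi^2}>\delta^2,
\]
because $\phi_0^2>2$. Thus $eU^2\ge4\delta^2g$, as required.
\end{proof}

For competitors above $\Phi_c$ we need uniform bounds on three constants.

\begin{lemma}\label{l:const}
We have $\kappa<0.288$, $h>0.575$, and $m:=\delta^2\int_0^{\phi_0}G^2w\,d\phi>0.461$.
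\end{lemma}

\begin{proof}
Recall that $\delta>19/24$. The first bound follows from \eqref{e:values}, as $\kappa$ decreases with $\delta$. Next, $m=-\delta^2\partial_{\ell^2}(\ell\cot\ell\phi_0)$, the derivative being taken at fixed $\phi_0$. So \eqref{e:cot} gives
\[
h=\frac2\pi\sum_{j\ge1}\frac{\delta^2j^2k^3}{(j^2k^2-1)(j^2k^2-\ell^2)},\qquad
m=\frac2\pi\sum_{j\ge1}\frac{\delta^2j^2k^3}{(j^2k^2-\ell^2)^2}.
\]
In the first series the terms with $j\ge2$ increase with $\delta$. Indeed, their logarithmic derivatives with respect to $\log k^2$ are
\[
\frac{k^2}{k^2-1}-\frac12-\frac1{j^2k^2-1}-\frac{4}{3(j^2k^2-\ell^2)}>0 .
\]
The term $j=1$ is $k^3/(4k^2-4)\ge3\sqrt3/8>0.6495$, and it is less than $0.65$ at $\delta=19/24$. By \eqref{e:values}, $h>0.5754-\frac2\pi\cdot0.0005>0.575$. Finally $\delta^2/k>0.369$, so
\[
m\ge\frac2\pi\Big[\frac{9\sqrt3}{32}+0.369\Big(\frac{\pi^2}6-1\Big)\Big]>0.461 .\qedhere
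\]
\end{proof}

For $b\ge0$ define, with $d=0.94$,
\begin{equation}\label{e:PQR}
P(b)=\min\Big\{b+db^2,\frac2{3d}\Big\},\qquad Q(b)=2\int_0^bP,\qquad R=Q-2bP+P^2 .
\end{equation}
Note that $0\le P(b)\le2b$. Moreover $R(b)=\frac23db^3+d^2b^4$ until $P$ reaches its maximum, and $R$ is constant afterwards.

\begin{lemma}\label{l:above}
If $v\ge\Phi_c$ is a competitor, then $J(v)\ge J(\Phi_c)$.
\end{lemma}

\begin{proof}
Let $\eta=v-\Phi_c\ge0$. Use coordinates $(r,\phi,\theta)$ with $\theta\in S^2$, and put $b=\eta/r$ and $b_0=b(r,\phi_0,\theta)$. Integrate $\nabla_c\Phi_c\cdot\nabla_c\eta$ by parts and discard the derivatives in $\theta$. This bounds $J(v)-J(\Phi_c)$ from below by a positive multiple of
\begin{equation}\label{e:split}
\begin{aligned}
\int_{S^2}\int_0^\infty\bigg\{&\int_0^{\phi_0}(\delta^2\eta_r^2+b_\phi^2)\,w\,d\phi-2b_0\\
&+\int_{\phi_0}^\pi(\delta^2\eta_r^2+b_\phi^2+\chi_{\{b>0\}})\,w\,d\phi\bigg\}\,r^3\,dr\,d\theta .
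\end{aligned}
\end{equation}
The one-variable inequalities below apply on almost every ray and almost every meridian. Let $\bar\kappa=\max\{\kappa,0.2875\}$. By Lemmas \ref{l:threshold} and \ref{l:const},
\[
\bar\kappa\le0.288,\qquad h\ge2\bar\kappa,\qquad\tfrac54m\ge2\bar\kappa .
\]

For $\phi<\phi_0$ we apply Lemma \ref{l:hardy}(i) to $\eta/G$ on each ray. This allows us to replace $\eta_r^2$ in \eqref{e:split} by $G^2W(b/G)$. Now fix $(r,\theta)$ and let $p=P(b_0)$. Use Lemma \ref{l:hardy}(ii) and $b_\phi^2\ge2pG'b_\phi-p^2(G')^2$, and integrate by parts with $(wG')'=\delta^2wG$. We obtain
\begin{equation}\label{e:inside}
\int_0^{\phi_0}\big(\delta^2G^2W(b/G)+b_\phi^2\big)w\,d\phi\ge h(2pb_0-p^2)+\tfrac54mR(b_0)\ge2\bar\kappa\,Q(b_0).
\end{equation}

For $\phi=\phi_0+x$ with $0<x<\operatorname{arccot}\bar\kappa$, we have
\[
w=(\cos x-\kappa\sin x)^2\ge(\cos x-\bar\kappa\sin x)^2 .
\]
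We replace $w$ by this smaller weight and discard the remaining values of $x$. Let $\vartheta$ be as in Lemma \ref{l:oned}. Since $\eta_r=0$ almost everywhere on $\{b=0\}$,
\[
\delta^2\eta_r^2\ge-2\cdot\tfrac{19}{24}\cdot0.8\,\vartheta\,\eta_r-0.64\,\vartheta^2\chi_{\{b>0\}} .
\]
Integration by parts against $r^3\,dr$ turns the first term on the right into $3.8\,\vartheta b$. By Lemma \ref{l:oned}, the resulting integral in $x$ is at least $2b_0-2\bar\kappa\,Q(b_0)$. Together with \eqref{e:inside}, this shows that \eqref{e:split} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
Let $c\le c_0$ and let $v$ be a competitor. By Lemmas \ref{l:below} and \ref{l:above},
\[
J(v)+J(\Phi_c)=J(\min\{v,\Phi_c\})+J(\max\{v,\Phi_c\})\ge2J(\Phi_c).
\]
If $c>c_0$, then $\Phi_c$ is unstable and so is not a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:vertex}]
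If $c\le c_0$, take $u=\Phi_c$. The converse and the statement about blow-ups follow from Proposition \ref{p:blowup} and Theorem \ref{t:main1}.
\end{proof}

\appendix

\section{A tensor inequality}

\begin{lemma}\label{l:tensor}
Let $B$ be any smooth, nowhere vanishing, trace-free symmetric $2$-tensor on an open subset of $S^3$. Define $\rho,z,X,\D$ as in Section \ref{s:stable}. Then
\[
\dv X-|\nabla z|^2\ge z^2\Big(\frac43-\frac{\det B}{6\rho^3}-\frac{\D}{27\rho^2}\Big).
\]
\end{lemma}

\begin{proof}
Fix a point and diagonalize $B$ there. Let $A$ be a symmetric tensor that is diagonal at that point in the same frame. The Ricci identity $([\nabla_k,\nabla_i]B)_{ik}=\lambda_i-\lambda_k$ gives
\begin{equation}\label{e:div}
\begin{aligned}
\sum_{i,k}\nabla_k[A,\nabla_iB]_{ik}={}&\sum_{i<k}(A_{ii}-A_{kk})(\lambda_i-\lambda_k)\\
&+\sum_{i,j,k}\big(A_{ij,k}B_{jk,i}-B_{ij,i}A_{jk,k}\big).
\end{aligned}
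\end{equation}
By homogeneity we may assume $\rho=1$ at the point. For $A=4\rho^{-4/3}B-\rho^{-7/3}B^2$, the first sum on the right is $72-9\det B$, and
\[
A_{ij,k}=(4-\lambda_i-\lambda_j)B_{ij,k}-\tfrac13(16\lambda_i-7\lambda_i^2)I_{ij}\nabla_k\rho .
\]
We must show that the second sum, plus $2\D-6|\nabla\rho|^2$, is nonnegative. This quadratic form in $\nabla B$ splits into four blocks. Below, $\{i,j,k\}=\{1,2,3\}$.

One block contains the variables $T_k=B_{ij,k}$. It equals
\[
\sum_k\big[(8-\lambda_k)T_iT_j+4(T_i-T_j)^2\big]=\sum_k\big[8T_k^2-\lambda_kT_iT_j\big],
\]
which is nonnegative because $|\lambda_k|\le2$.

For each $k$ there is another block, in the variables $u_a=B_{aa,k}$ ($a=1,2,3$), $w_i=B_{ik,i}$ and $w_j=B_{jk,j}$. Here $\sum u_a=0$, and we put $g=\nabla_k\rho=\frac16\sum\lambda_au_a$. Without the contribution of $2\D$, the block is
\[
\Lambda=(\lambda_k-8)w_iw_j+w_i\Lambda_{ij}+w_j\Lambda_{ji}-6g^2,
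\]
where
\[
\Lambda_{ij}=(8-3\lambda_i-\lambda_k)u_i-(8-\lambda_i-3\lambda_k)u_k-\tfrac13(16+7\lambda_j)(\lambda_i-\lambda_k)g .
\]
Let $x=\lambda_k\in[-2,2]$, and order $i,j$ so that $y=\lambda_j-\lambda_i=\sqrt{12-3x^2}$. Define $s,p,q$ by
\begin{gather*}
u_k=xg-ys,\qquad u_j-u_i=yg+3xs,\\
w_i=u_i+\tfrac12(p+q),\qquad w_j=u_j+\tfrac12(p-q).
\end{gather*}
These variables contribute $3p^2+q^2$ to $\D$. Substitution gives
\[
\Lambda+2(3p^2+q^2)=\Lambda_0-pL_1-qL_2+\tfrac{16+x}4p^2+\tfrac{16-x}4q^2,
\]
where
\begin{align*}
\Lambda_0&=(2-x)(x^2+10x+17)g^2+y(9x^2+16x-17)gs+24(x^3+x^2-4x+5)s^2,\\
L_1&=\tfrac12(4-x^2)g-4(2-x)ys,\\
L_2&=\tfrac16(32-x)yg+3(x^2+8x-5)s .
\end{align*}
The minimum over $p$ and $q$ is the following form in $(g,s)$:
\[
\Lambda_*=\Lambda_0-\frac{L_1^2}{16+x}-\frac{L_2^2}{16-x}.
\]
Its symmetric matrix has determinant $6(2-x)\Pi(x)/(256-x^2)$, with
\[
\Pi(x)=-864x^5-1357x^4+1672x^3+4098x^2+9848x+13747 .
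\]
On $(0,2]$ the function $\Pi(x)/x^4$ is decreasing, and $\Pi(2)=13851$. For $0\le t\le2$,
\begin{align*}
\Pi(-t)={}&(3t-5)^2(96t^3+169t^2+111t+355)\\
&+t^2(2t^2-t+8)+(4872-1973t)>0 .
\end{align*}
So the determinant is positive on $(-2,2)$. At $x=0$ the coefficient of $g^2$ in $\Lambda_*$ is $149/12>0$. By continuity $\Lambda_*\ge0$ for all $x\in[-2,2]$.
\end{proof}

\section{Two inequalities in one variable}
The functions $P,Q,R$ are those of \eqref{e:PQR}.

\begin{lemma}\label{l:hardy}
There is a continuous function $W\ge0$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $\int_0^\infty(\eta')^2r^3\,dr\ge\int_0^\infty W(\eta/r)\,r^3\,dr$ whenever $\eta\ge0$ is locally absolutely continuous on $(0,\infty)$ and vanishes for large $r$.
\item[(ii)] $W(t)\ge2tP(b)-P(b)^2+\frac54R(b)$ for all $t,b\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ works for $d=1$, then $d^{-2}W(dt)$ works for general $d$. So let $d=1$. Define $\Theta$ by $\Theta(0)=0$, with $\Theta'(t)=t-t^2$ for $t\le\frac13$ and $\Theta'(t)=\frac29$ for $t\ge\frac13$. Put
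\[
W=8\Theta-2t\Theta'-(\Theta')^2 .
\]
Then $W=t^2+\frac43t^3-t^4$ on $[0,\frac13]$, and $W'=\frac43$ on $(\frac13,\infty)$. With $t=\eta/r$,
\[
r^3\big((\eta')^2-W(t)\big)=r^3\big(\eta'+\Theta'(t)\big)^2-2\frac d{dr}\big(r^4\Theta(t)\big).
\]
Integrating over $(\tau,\infty)$ and letting $\tau\to0$ gives (i), because $\Theta\ge0$.

In (ii) we may assume $P(b)=b+b^2\le\frac23$. We may also assume $t\le\frac13$, since $W'\ge2P$ beyond that point. The claim becomes
\[
(b+b^2-t)^2+\tfrac43t^3-t^4-\tfrac56b^3-\tfrac54b^4\ge0 .
\]
The derivative of the left side in $b$ is $2(1+2b)(b-b^2/4-t)$. So its minimum over $b\in[0,1]$ occurs where $t=b-b^2/4$, and there $b\le0.37$. The minimum value is
\[
b^3\Big(\tfrac12-\tfrac{27}{16}b+\tfrac54b^2-\tfrac{19}{48}b^3+\tfrac1{16}b^4-\tfrac1{256}b^5\Big)\ge b^3\Big(\tfrac12-\tfrac{27}{16}b+1.1\,b^2\Big).
\]
The last quadratic decreases on $[0,0.37]$ and is positive at $0.37$.
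\end{proof}

\begin{lemma}\label{l:oned}
Let $\bar\kappa\in[0.2875,0.288]$, $\bar x=\operatorname{arccot}\bar\kappa$ and $w=(\cos x-\bar\kappa\sin x)^2$. Let $\vartheta=\sin2x$ for $x\le\pi/4$ and $\vartheta=1$ for $x\ge\pi/4$. If $b\ge0$ is locally absolutely continuous on $[0,\bar x)$ and $b(0)=b_0$, then
\[
\int_0^{\bar x}\Big((b')^2+3.8\,\vartheta b+(1-0.64\,\vartheta^2)\chi_{\{b>0\}}\Big)w\,dx\ge2b_0-2\bar\kappa\,Q(b_0).
\]
\end{lemma}

\begin{proof}
Put $\beta=(1-0.64\,\vartheta^2)^{1/2}$ and $v=w\int_0^xw^{-1}=\sin x(\cos x-\bar\kappa\sin x)$. Define
\[
Z(x)=\beta w+1.9\int_0^x\vartheta w,\qquad S(x)=\beta v+1.9\int_0^x\vartheta v .
\]
We will show that
\begin{equation}\label{e:ZS}
1-Z\le\min\{2\bar\kappa S+0.54\,S^2,\ 0.4\}\quad\text{on }[0,\bar x].
\end{equation}
Since $2\bar\kappa\ge0.575$, this implies $1-Z\le2\bar\kappa P(S)$.

\emph{Step 1: \eqref{e:ZS} implies the lemma.} Let $V(b_0)$ be the infimum of the integral. Scaling shows that $V\geq0$ is nondecreasing. For $b_0>0$ the direct method gives a minimizer $b$, and it vanishes beyond its first zero. So $\{b>0\}=[0,x_*)$ for some $x_*\le\bar x$, and $(wb')'=1.9\,\vartheta w$ there.

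If $x_*<\bar x$, varying $x_*$ gives $b'(x_*-)=-\beta(x_*)$. If $x_*=\bar x$, then $wb'\to0$ at $\bar x$, because the energy is finite and $1/w$ is not integrable. In both cases two integrations give
\[
-b'(0)=Z(x_*),\qquad b_0\ge S(x_*).
\]
Variations of $b$ near $x=0$ show that, wherever $V$ is differentiable,
\[
V'(b_0)=-2b'(0)\ge2-4\bar\kappa P(b_0).
\]
As $V$ is nondecreasing, $V(b_0)\ge\int_0^{b_0}V'\ge2b_0-2\bar\kappa\,Q(b_0)$.

\emph{Step 2: the first bound in \eqref{e:ZS} for $x\le\pi/4$.} Let $s=\sin x$ and $t=s^2\in[0,\frac12]$. Then
\[
\vartheta\,dx=dt,\qquad v=\sqrt{t(1-t)}-\bar\kappa t,\qquad\beta^2=1-2.56\,t+2.56\,t^2 .
\]
The function $\beta$ is convex in $t$. By convexity and by squaring,
\[
1-1.28\,t+0.46\,t^2\le\beta\le1-0.8\,t,\qquad\beta\sqrt{1-t}\ge1-1.78\,t+0.97\,t^2 .
\]
Since $w+2\bar\kappa v=1-(1+\bar\kappa^2)t\ge1-1.083\,t$, we obtain
\begin{equation}\label{e:cubic}
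\begin{aligned}
1-Z-2\bar\kappa S&\le t(0.463-0.817\,t+0.499\,t^2)\\
&\le0.54\,t\,(0.927-0.81\,t+0.25\,t^2)^2 .
\end{aligned}
\end{equation}
In the last step the difference is at least $t^2(0.006+0.105\,t-0.219\,t^2)\ge0$.

Using also $\sqrt{1-t}\ge1-0.59\,t$ under the integral in $S$, and $\bar\kappa\le0.29$, we get
\[
S/s\ge1-0.29\,s-0.514\,s^2-0.044\,s^3+0.521\,s^4 .
\]
The right side exceeds $0.927-0.81\,t+0.25\,t^2$ by
\[
(0.073-0.29\,s+0.294\,s^2)+s^2(0.002-0.044\,s+0.271\,s^2),
\]
and both quadratics have negative discriminant. With \eqref{e:cubic}, this gives $1-Z\le2\bar\kappa S+0.54\,S^2$.

\emph{Step 3: the second bound for $x\le\pi/4$.} Since $\beta_t\ge-1.28$, we have $S_t\ge\beta v_t+0.62\,v$. If $t\le\frac13$, then $v_t\ge0$. If $t\ge\frac13$, then $v_t\ge-0.288$, $\beta\le0.74$ and $v\ge0.35$. In both cases $S_t\ge0$, so
\[
S\le S(\pi/4)=0.3(1-\bar\kappa)+1.9\Big(\frac\pi{16}-\frac{\bar\kappa}8\Big)\in(0.51,\,0.52).
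\]
The cubic in the first line of \eqref{e:cubic} is increasing and is less than $0.09$ at $t=\frac12$. Hence $1-Z\le0.09+0.576\cdot0.52<0.4$.

\emph{Step 4: the interval $[\pi/4,\bar x]$.} Here $Z'=w(1.9+0.6\,w'/w)$ and $S'=v(1.9+0.6\,v'/v)$. Both $w$ and $v$ are log-concave in $x$, so $Z$ and $S$ attain their minima at endpoints.

The values at $\bar x$ decrease with $\bar\kappa$. At $\bar\kappa=0.288$, with $\sigma=\bar x-\pi/4\in(0.5049,\,0.505)$, they are
\begin{align*}
Z(\bar x)&=1.9\Big[\frac{1+3\bar\kappa^2-\pi\bar\kappa}8+\frac{(1+\bar\kappa^2)\sigma}2\Big]>0.6,\\
S(\bar x)&=1.9\Big[\frac{\pi+4-6\bar\kappa}{16}-\frac{\bar\kappa\sigma}2\Big]>0.5 .
\end{align*}
With Step 3, this gives $Z\ge0.6$ and $S\ge0.5$ on $[\pi/4,\bar x]$. Thus $1-Z\le0.4\le2\bar\kappa S+0.54\,S^2$ there, which completes the proof of \eqref{e:ZS}.
\end{proof}

\end{document}
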